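\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\es}{es}

\begin{document}

\title[Chemical distance in finitary random interlacements]{A Short Proof of Linear Chemical Distance and Local Uniqueness for Finitary Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider finitary random interlacements $\FI^{u,T}$ on $\Z^d$, $d\ge3$, with $u>0$ fixed and $T$ large. Cai, Han, Ye and Zhang proved that, outside an event of stretched exponentially small probability, the chemical distance between two points of the infinite cluster is at most a constant times their lattice distance, with a constant that does not depend on $T$. We give a short proof of this theorem, and of their local uniqueness theorem, with the explicit stretching exponent $1/(2d)$. It uses only textbook estimates for simple random walk and the connectedness of exterior boundaries in $\Z^d$.
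\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random interlacements, due to Sznitman \cite{Sz}, are a Poisson cloud of doubly infinite random walk paths in $\Z^d$, $d\ge3$. In his work on the Gaboriau--Lyons problem, Bowen \cite{Bo} introduced a version made of finite paths, the finitary random interlacements (FRI) $\FI^{u,T}$. Here $u$ is the intensity and $T$ is the mean length of a path. Procaccia, Ye and Zhang \cite{PYZ} showed that for every $u>0$ and all large $T$, the edges traversed by these paths form exactly one infinite cluster $\Gamma$.

The chemical distance is the graph distance inside such a cluster. Linear upper bounds for it go back to Antal and Pisztora \cite{AP} for Bernoulli percolation and to \v{C}ern\'y and Popov \cite{CP} for random interlacements. Drewitz, R\'ath and Sapozhnikov \cite{DRS} obtained such bounds for a class of correlated models, taking local uniqueness as a hypothesis. For FRI with large $T$, both the linear bound and local uniqueness are theorems of Cai, Han, Ye and Zhang \cite{CHYZ}. Cai, Procaccia and Zhang \cite{CPZ} later extended local uniqueness to the whole supercritical phase by proving that the phase transition is sharp. Their argument works at a fixed $T$, whereas the linear constant in \cite{CHYZ} is uniform in $T$.

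This paper gives a short proof of these two theorems of \cite{CHYZ}, including the uniformity in $T$. We keep the plan of that work: first build a ``highway'' on which distances are linear, and then show that large clusters reach it. The plan is carried out by three simpler arguments.

The first one connects two nearby sets. As in R\'ath and Sapozhnikov \cite{RS}, we increase the capacity of a cluster by adding independent layers of walks. However, we never estimate the capacity of a random walk range. A union bound shows that a set of large capacity gets connected to \emph{every} cube of a fine grid, and a set that meets all these cubes has a larger capacity for deterministic reasons.

The second one produces a constant independent of $T$. As in \cite{CP}, we add up local distances along a line segment. In \cite{CP,CHYZ} this sum is shown to be concentrated, which needs a precise description of how walks enter a thin tube. We only use that each term has a bounded truncated mean. Markov's inequality then makes a segment of length of order $T$ good with probability close to one, and this is enough for a Peierls argument. The highway avoids bad regions by following their exterior boundaries, an idea taken from \cite{AP}.

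The third one attaches a large cluster to the highway. In \cite{CHYZ} this is done with the multiscale decomposition of Rodriguez and Sznitman \cite{RoSz}. We use a standard finite energy and sprinkling argument instead. With a small positive probability, a box is filled by one prescribed path, and a large cluster meets so many boxes of the highway that one of them is filled. This probability depends on $T$, but it enters only the error term and not the linear constant.

\begin{remark}
No result on FRI, random interlacements or Bernoulli percolation is used in the proofs. The outside inputs are \eqref{green}--\eqref{lastexit} and Lemma \ref{kesten}. The crossing estimate and the two corollaries of \cite{CHYZ} are not revisited here.
\end{remark}

Section \ref{sec:results} defines the model and states the theorems, and Section \ref{sec:facts} collects notation and elementary estimates. The highway is built in Section \ref{sec:highway}, and clusters are attached to it in Section \ref{sec:attach}. Sections \ref{sec:chemical} and \ref{sec:unique} deduce the two theorems.

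\section{Main results}\label{sec:results}

Let $P_x^{(T)}$ be the law of a simple random walk from $x\in\Z^d$ that is killed before each step with probability $1/(T+1)$.

\begin{definition}
For $u,T>0$, the process $\FI^{u,T}$ is the Poisson point process of finite nearest-neighbor paths with intensity $\frac{2du}{T+1}\sum_{x\in\Z^d}P_x^{(T)}$.
\end{definition}

We identify a collection of paths with the graph on $\Z^d$ formed by the edges they traverse. Let $\rho$ be the graph distance of $\FI^{u,T}$, and let $\Gamma$ be the union of its infinite clusters. For large $T$ this is a single cluster \cite{PYZ}, although we shall not need this fact. Write $|\cdot|$ for the $\ell^\infty$ norm, $B_x(r)=\{z\in\Z^d:|z-x|\le r\}$ and $B(r)=B_0(r)$. The following are Theorems 1 and 2 of \cite{CHYZ}, with an explicit exponent.

\begin{theorem}\label{thm1}
Let $d\ge3$ and $u>0$. There are finite constants $T_*$ and $C_1$, depending only on $u$ and $d$, with the following property. For each $T>T_*$ there are $c_T,C_T\in(0,\infty)$, depending on $u,d,T$, such that for all $y\in\Z^d$,
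\[
\PP\big[0\in\Gamma,\ y\in\Gamma,\ \rho(0,y)>C_1|y|\big]\le C_T\exp\big(-c_T|y|^{1/(2d)}\big).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge 3$, $u>0$ and $T>T_*$. There are $c_T,C_T\in(0,\infty)$, depending on $u,d,T$, such that for all integers $R\ge1$,
\[
\PP\left[\begin{array}{c}\text{two clusters of $\FI^{u,T}\cap B(R)$, each of diameter at least $R/10$,}\\ \text{are not connected in $\FI^{u,T}\cap B(2R)$}\end{array}\right]\le C_T\exp\big(-c_TR^{1/(2d)}\big).
\]
\end{theorem}

\section{Notation and elementary estimates}\label{sec:facts}

\noindent\textbf{Constants and scales}: The constants $c,C$ are positive, may change from line to line, and depend only on $u$ and $d$. Numbered constants keep their values and also depend only on $u$ and $d$. Constants that may depend on $T$ are written $c_T,C_T$. Throughout, $T\ge8$ and
\[
L=\lfloor\sqrt{T/2}\rfloor,\qquad N=2L^2,\qquad J=3d^2,\qquad K=J+2,\qquad\theta=\frac1{3d}.
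\]
Thus $L\ge2$ and $T/4\le N\le T$.

\medskip
\noindent\textbf{Geometry}: Unless a graph distance is named, distances are measured with $|\cdot|$. We write $|A|$ for the cardinality of a set, $e_1,\dots,e_d$ for the unit vectors, and $[x,y]$ for the smallest axis-parallel rectangle containing $x$ and $y$. The words ``path'' and ``connected'' refer to nearest-neighbor adjacency. The word ``$*$-connected'' refers to the adjacency $|z-z'|=1$.

For finite $W\subset\Z^d$, let $\partial_{\rm ext}W$ be the set of points at distance $1$ from $W$ at which some infinite self-avoiding path in $\Z^d\setminus W$ starts.

\begin{lemma}[Kesten {\cite[Lemma 2.23]{Ke}}; see \cite{Ti} for a short proof]\label{kesten}
If $W$ is finite and $*$-connected, then $\partial_{\rm ext}W$ is connected.
\end{lemma}

\noindent\textbf{Random walk and capacity}: Let $(X_t)$ be simple random walk, with law $P_x$ and Green's function $G$, and let $\tau_A=\inf\{t\ge0:X_t\in A\}$. By \cite[Theorem 1.5.4]{La},
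\begin{equation}\label{green}
G(x,y)\le C(1+|x-y|)^{2-d}.
\end{equation}
Summing the local central limit theorem \cite[Theorem 1.2.1]{La} over $r^2/2\le t\le r^2$ gives an $r_0=r_0(d)$ such that
\begin{equation}\label{heat}
\sum_{t\le r^2}P_x[X_t=y]\ge cr^{2-d}\qquad\text{if $r\ge r_0$ and $|x-y|\le6r$.}
\end{equation}
For finite $A$ and $x\in A$, put $\es_A(x)=P_x[X_t\notin A\text{ for all }t\ge1]$, and let $\capa(A)=\sum_{x\in A}\es_A(x)$. Decomposing at the last visit to $A$, we have for every $x\in\Z^d$ and $n\ge0$
\begin{equation}\label{lastexit}
P_x[\tau_A<\infty]=\sum_{y\in A}G(x,y)\es_A(y),\qquad
P_x[\tau_A\le n]\ge\sum_{y\in A}\sum_{t\le n}P_x[X_t=y]\es_A(y).
\end{equation}

For an integer $s\ge1$, an \emph{$s$-cube} is a set $sz+\{0,\dots,s-1\}^d$ with $z\in\Z^d$.

\begin{lemma}\label{cap}
If a finite set $A$ meets $k$ different $s$-cubes, then $\capa(A)\ge c_0\min\{k,\,s^{d-2}k^{1-2/d}\}$. In particular, $\capa(A)\ge c_0|A|^{1-2/d}$.
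\end{lemma}

\begin{proof}
Let $A'$ consist of one point of $A$ from each of the $k$ cubes. For $x\in\Z^d$ and an integer $h\geq1$, the box $B_x(hs)$ meets at most $(2h+1)^d$ $s$-cubes. So for $i>3^d$, the $i$-th closest point of $A'$ to $x$ is at distance at least $si^{1/d}/5$ from $x$. By \eqref{green},
\[
\sum_{y\in A'}G(y,x)\le C+C\sum_{i\le k}(si^{1/d})^{2-d}\le C(1+s^{2-d}k^{2/d}).
\]
Summing the first identity in \eqref{lastexit} over starting points in $A'$ now gives
\[
k=\sum_{x\in A}\es_A(x)\sum_{y\in A'}G(y,x)\le C(1+s^{2-d}k^{2/d})\capa(A).
\]
This is the first claim, and the second is the case $s=1$.
\end{proof}

\noindent\textbf{Layers of FRI}: We realize $\FI^{u,T}$ as the superposition of $J+2$ independent copies $\omega_0,\dots,\omega_J,\omega_*$ of $\FI^{u/(J+2),T}$. The copy $\omega_*$ is not used before Section \ref{sec:attach}. For $0\le j\le J$, discard the paths of $\omega_j$ with fewer than $N$ steps, and keep only the first $N$ steps of the others. The result $\W_j$ is a Poisson process of $N$-step walks with intensity
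\[
\lambda\sum_{x\in\Z^d}P_x\big[(X_0,\dots,X_N)\in\cdot\,\big],\qquad
\lambda=\frac{2du}{(J+2)(T+1)}\Big(\frac T{T+1}\Big)^N\ge\frac cN .
\]
(These are the finite range interlacements of \cite{DGRST}.) Let $\rho_j$ be the graph distance of $\W_j$. The union $\W=\W_0\cup\dots\cup\W_J$ is a subgraph of $\FI^{u,T}$, and $\rho_\W$ denotes its graph distance.

\begin{lemma}\label{hit}
Let $0\le j\le J$, let $A$ be finite, and let $\Pi$ be a set of $L^2$-step paths such that $P_x[(X_0,\dots,X_{L^2})\in\Pi]\ge p$ for all $x\in A$. With probability at least $1-\exp(-cp\capa(A))$, some path of $\W_j$ contains a segment that starts in $A$ and belongs to $\Pi$.

In particular, if $r_0\le r\le L$ is an integer and $A,U\subset B(3r)$, then
\begin{equation}\label{hop}
\PP[\rho_j(A,U)>r^2]\le\exp\big(-cr^{2-d}\capa(A)\capa(U)\big).
\end{equation}
\end{lemma}

\begin{proof}
Count the paths of $\W_j$ that first visit $A$ at a time $t\le L^2$ and whose next $L^2$ steps form an element of $\Pi$. For $x\in A$, time reversal gives
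\[
\sum_{v\in\Z^d}P_v[\tau_A=t,\ X_t=x]=P_x[X_1,\dots,X_t\notin A]\ge\es_A(x).
\]
By the Markov property, the count is a Poisson variable with mean at least $\lambda L^2p\capa(A)\ge cp\capa(A)$. This proves the first claim. For \eqref{hop}, let $\Pi$ be the set of paths that visit $U$ by time $r^2$. By \eqref{heat} and \eqref{lastexit} we may take $p=cr^{2-d}\capa(U)$.
\end{proof}

\section{A highway with linear chemical distance}\label{sec:highway}

\subsection{Connecting two nearby sets}

\begin{proposition}\label{local}
Let $1\le r\le L$ be an integer, and let $A,U\subset B(3r)$ have at least $r$ points each. With probability at least $1-C\exp(-cr^\theta)$, the graph $\W_1\cup\dots\cup\W_J$ contains a path from $A$ to $U$ with at most $Jr^2$ edges.
\end{proposition}

\begin{proof}
By increasing $C$, we may assume $r\ge r_0$. Define
\[
A_0=A,\qquad A_j=\{v\in B(3r):\rho_j(A_{j-1},v)\le r^2\},\qquad\alpha_j=\min\{\tfrac13+j\theta,\ d-2\}.
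\]
We show by induction on $j\le J-1$ that
\begin{equation}\label{growth}
\PP[\capa(A_j)<c_0r^{\alpha_j}]\le C\exp(-cr^\theta).
\end{equation}
For $j=0$ this follows from Lemma \ref{cap}, since $1-2/d\ge1/3$.

Let $j\ge1$. Condition on $\W_1,\dots,\W_{j-1}$, and suppose that $\capa(A_{j-1})\ge c_0r^{\alpha_{j-1}}$. Put $s=\lfloor r^{1-\alpha_j/d}\rfloor$. An $s$-cube has capacity at least $c_0s^{d-2}$. So by \eqref{hop}, the set $A_j$ misses a given $s$-cube contained in $B(3r)$ with conditional probability at most
\[
\exp\big(-cr^{\alpha_{j-1}}(s/r)^{d-2}\big)\le\exp\big(-cr^{\alpha_{j-1}-\alpha_j+2\alpha_j/d}\big)\le\exp(-cr^\theta).
\]
The last step uses $\alpha_j-\alpha_{j-1}\le\theta$ and $2\alpha_j/d\ge2\theta$. The number of these cubes lies between $(r/s)^d$ and $(7r)^d$. Hence $A_j$ meets all of them with conditional probability at least $1-C\exp(-cr^\theta)$. In that case Lemma \ref{cap} gives
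\[
\capa(A_j)\ge c_0\min\{(r/s)^d,\ r^{d-2}\}\ge c_0r^{\alpha_j}.
\]
This proves \eqref{growth}.

By the choice of $J$ we have $\alpha_{J-1}=d-2$. Also $\capa(U)\ge c_0r^{1/3}$. So if $\capa(A_{J-1})\ge c_0r^{d-2}$, then \eqref{hop} shows that $\rho_J(A_{J-1},U)\le r^2$ with conditional probability at least $1-\exp(-cr^{1/3})$. Finally, every point of $A_{J-1}$ is joined to $A$ by at most $(J-1)r^2$ edges of $\W_1\cup\dots\cup\W_{J-1}$.
\end{proof}

\subsection{Anchors and good sites}

Call a vertex \emph{rich} if its cluster in $\W_0$ has more than $L$ vertices. For every integer $r\le L$, the $\rho_0$-ball of radius $r$ around a rich vertex has more than $r$ vertices. Taking $r=L$, we see that the richness of $v$ is determined by the edges of $\W_0$ in $B_v(L)$.

The \emph{anchor} $a(x)$ of $x\in\Z^d$ is the rich vertex of $B_x(L)$ closest to $x$, with ties broken lexicographically. If there is no such vertex, we put $a(x)=x$. For an edge $b=\{x,x'\}$ of $\Z^d$, let
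\[
D(b)=\rho_\W(a(x),a(x')).
\]

\begin{lemma}\label{anchors}
For every edge $b$ and every integer $1\le r\le L$,
\begin{equation}\label{tail}
\PP[D(b)>Kr^2]\le C\exp(-cr^\theta).
\end{equation}
Consequently $\EE\min\{D(b),KL^2\}\le C_2$, where $C_2$ does not depend on $T$.
\end{lemma}

\begin{proof}
Let $b=\{x,x'\}$. Apply Lemma \ref{hit} with $j=0$ and $A=B_x(r)$, taking for $\Pi$ the set of $L^2$-step paths whose endpoints are at distance at least $L$. The central limit theorem allows $p=c$, and all vertices of such a segment of $\W_0$ are rich. So $B_x(r)$ contains a rich vertex with probability at least $1-\exp(-cr^{d-2})$. The same holds for $B_{x'}(r)$.

Condition on $\W_0$, and suppose that both boxes contain a rich vertex. The $\rho_0$-balls of radius $r$ around $a(x)$ and $a(x')$ then have more than $r$ points each, and they lie in $B_x(3r)$. By Proposition \ref{local} and translation invariance, $D(b)\le2r+Jr^2\le Kr^2$ with conditional probability at least $1-C\exp(-cr^\theta)$. This proves \eqref{tail}. It follows that
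\[
\EE\min\{D(b),KL^2\}\le K+\sum_{r=1}^{L-1}K(r+1)^2\,\PP[D(b)>Kr^2]\le C_2.\qedhere
\]
\end{proof}

We now pass to a coarse copy of $\Z^d$, whose points we call \emph{sites}. The site $z$ stands for the vertex $Nz$. Let $\mathcal E_z$ be the set of the $2dN$ edges on the line segments from $Nz$ to $Nz\pm Ne_i$, $1\le i\le d$.

\begin{definition}
Given $M>0$, a site $z$ is \emph{good} if $D(b)\le KL^2$ for all $b\in\mathcal E_z$ and $\sum_{b\in\mathcal E_z}D(b)\le MN$. Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}\label{good}
Let $\varepsilon=(8\cdot9^d)^{-2}$. There are $M$ and $T_*$, depending only on $u$ and $d$, such that the following holds for all $T>T_*$.
\begin{enumerate}
\item If $z$ is good and $z'$ is a nearest neighbor of $z$, then $\W$ contains a path from $a(Nz)$ to $a(Nz')$ that has at most $MN$ edges and lies in $B_{Nz}(KN)$.
\item For every finite set $S$ of sites, $\PP[\text{all sites of $S$ are bad}]\le\varepsilon^{|S|}$.
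\end{enumerate}
\end{lemma}

\begin{proof}
The anchors of the endpoints of the edges in $\mathcal E_z$ lie in $B_{Nz}(N+L)$, and they are determined by the edges of $\W_0$ in $B_{Nz}(N+2L)$. A path with at most $KL^2$ edges from one of these anchors stays in $B_{Nz}(N+L+KL^2)\subset B_{Nz}((K-1)N)$. Concatenating geodesics between consecutive anchors therefore gives (1).

It also follows that the goodness of $z$ is determined by the paths of $\W_0,\dots,\W_J$ that start in $B_{Nz}(KN)$. Hence the sites in one residue class modulo $2K+1$ are good or bad independently. By Lemma \ref{anchors} and Markov's inequality,
\[
\PP[z\text{ is bad}]\le2dN\cdot C\exp(-cL^\theta)+\frac{2dC_2}M .
\]
Recall that $N=2L^2$. Choose first $M$ and then $T_*$ so that the right side is at most $\varepsilon^{(2K+1)^d}$ for all $T>T_*$. Some residue class contains at least $|S|/(2K+1)^d$ sites of $S$, and (2) follows.
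\end{proof}

From now on $M$ and $T_*$ are fixed as in Lemma \ref{good}, and $T>T_*$.

\subsection{The highway}

\begin{proposition}\label{highway}
Let $v,w$ be sites, let $k=|v-w|$, and let $m\ge2$ be an integer with $m^{2d}\le k$. There is a random set $H$ of sites, determined by $\omega_0,\dots,\omega_J$, such that the following holds with probability at least $1-(4k+1)^d2^{-m}$.
\begin{enumerate}
\item $H$ is connected, consists of good sites, and lies within distance $m^2+m$ of $[v,w]$.
\item $|H|\le C_3k$.
\item Every path of sites from $v$ to the complement of $B_v(m^2+m)$ visits at least $m$ different sites of $H$. The same is true with $w$ in place of $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a Peierls estimate.} Let $F$ be the event that $B_v(2k)$ meets a finite $*$-connected set that has at least $m$ sites, at least half of them bad. At most $9^{di}$ $*$-connected sets of size $i$ contain a given site, because each of them can be toured in $2(i-1)$ $*$-steps. By Lemma \ref{good}(2),
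\[
\PP[F]\le(4k+1)^d\sum_{i\ge m}9^{di}\,2^i\,\varepsilon^{i/2}=(4k+1)^d\sum_{i\ge m}4^{-i}\le(4k+1)^d2^{-m}.
\]
Put $H=\emptyset$ on $F$, and assume from now on that $F$ does not occur. A \emph{bad cluster} is a maximal $*$-connected set of bad sites. Every bad cluster that meets $B_v(2k)$ has fewer than $m$ sites.

\emph{Step 2: good surfaces.} For a nonempty connected set $A\subset B_v(2k-1)$, let $\bar A$ be the union of $A$ and all bad clusters at distance at most $1$ from $A$. It is $*$-connected and lies within distance $m-1$ of $A$. The set $\Sigma(A)=\partial_{\rm ext}\bar A$ has three properties.
\begin{enumerate}
\item[(a)] It is connected, by Lemma \ref{kesten}. Its sites are good, since a bad site at distance at most $1$ from $\bar A$ belongs to $\bar A$.
\item[(b)] It is disjoint from $A$ and lies within distance $m$ of $A$.
\item[(c)] Every path that starts in $A$ and tends to infinity meets it, one step after its last visit to $\bar A$.
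\end{enumerate}
Let $\gamma\subset[v,w]$ be a shortest lattice path from $v$ to $w$, and define
\[
H=\Sigma(\gamma)\cup\bigcup_{j=1}^m\Sigma(B_v(jm))\cup\bigcup_{j=1}^m\Sigma(B_w(jm)).
\]
By (a) and (b), this set consists of good sites and lies within distance $m^2+m$ of $[v,w]$.

\emph{Step 3: crossing the surfaces.} By (b), the surface $\Sigma(B_v(jm))$ lies in $B_v((j+1)m)\setminus B_v(jm)$, so the $m$ surfaces around $v$ are disjoint. A path from $B_v(m)$ to the complement of $B_v(m^2+m)$ can be continued to infinity outside $B_v(m^2+m)$. By (c), the original path therefore meets all $m$ surfaces. The same holds around $w$. This proves (3).

Choose $e\in\{e_1,-e_1\}$ with $(w-v)\cdot e\ge0$. For $t\ge0$, the sites $v-te$ and $w+te$ are at distance at least $t$ from $\gamma$. Applying (b) and (c) to these two rays shows that $\Sigma(\gamma)$ meets both $B_v(m)$ and $B_w(m)$. It is connected, so it contains a path between these boxes. Since $k\ge m^{2d}>m^2+2m$, this path meets all $2m$ surfaces by the previous paragraph. Hence $H$ is connected, and (1) is proved.

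\emph{Step 4: size.} The set $\bar\gamma$ is $*$-connected, contains $v$, and has at least $m$ sites. So fewer than half of its sites are bad. All sites of $\bar\gamma\setminus\gamma$ are bad, and thus $|\bar\gamma|\le2|\gamma|\le2(dk+1)$. Using $m^{2d}\le k$, we obtain
\[
|H|\le3^d|\bar\gamma|+2|B(m^2+m)|\le2\cdot3^d(dk+1)+2\cdot5^dm^{2d}\le C_3k.\qedhere
\]
\end{proof}

\section{Reaching the highway}\label{sec:attach}

The boxes $Q_z=Nz+\{-N/2,\dots,N/2-1\}^d$ partition $\Z^d$. Since $L<N/2$, we have $a(Nz)\in Q_z$. Fix a path $\eta_0$ that stays in $Q_0$ and visits all its vertices, and put $\eta_z=\eta_0+Nz$. Call $Q_z$ \emph{filled} if $\eta_z$ is one of the paths of $\omega_*$. Every finite path has positive intensity, so the boxes are filled independently with a common probability $q=q(u,d,T)>0$.

\begin{lemma}\label{attach}
Let $H$ be a random set of sites determined by $\omega_0,\dots,\omega_J$. Let $x\in\Z^d$ and $\ell,m\ge1$, and let $\CC$ be the cluster of $x$ in $\FI^{u,T}\cap B_x(\ell)$. The probability that $\CC$ meets at least $m$ of the boxes $Q_z$, $z\in H$, but meets no filled box $Q_z$ with $z\in H$, is at most $(1-q)^m$.
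\end{lemma}

\begin{proof}
Condition on $\omega_0,\dots,\omega_J$, so that $H$ is fixed. Remove from $\omega_*$ all copies of the paths $\eta_z$, $z\in H$. Let $\CC'$ be the cluster of $x$ in the restriction to $B_x(\ell)$ of what remains of $\FI^{u,T}$. A Poisson process is independent on disjoint sets. So, given $\CC'$, the boxes $Q_z$, $z\in H$, are still filled independently with probability $q$.

Each removed path lies in a filled box $Q_z$ with $z\in H$. On the event in the statement, $\CC$ therefore contains no vertex of a removed path, and so $\CC=\CC'$. Thus $\CC'$ meets at least $m$ boxes $Q_z$ with $z\in H$, and none of these is filled. Given $\CC'$, this has probability at most $(1-q)^m$.
\end{proof}

\section{The linear bound on the chemical distance}\label{sec:chemical}

Both theorems follow from the next statement. Put $C_1=2\cdot3^d+2MC_3$, which depends only on $u$ and $d$.

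\begin{proposition}\label{main}
Let $T>T_*$, $x,y\in\Z^d$ and $n=|x-y|$. Outside an event of probability at most $C_T\exp(-c_Tn^{1/(2d)})$, the following holds. If each of $x$ and $y$ is connected in $\FI^{u,T}$ to a vertex at distance at least $n^{1/d}$ from it, then $\FI^{u,T}$ contains a path from $x$ to $y$ that has at most $C_1n$ edges and stays within distance $2n^{1/d}$ of $[x,y]$.
\end{proposition}

\begin{proof}
By increasing $C_T$, we may assume that $n$ is large in terms of $d$ and $T$. Let $v,w$ be the sites with $x\in Q_v$ and $y\in Q_w$, and put
\[
k=|v-w|,\qquad\ell=\lfloor n^{1/d}\rfloor,\qquad m=\lfloor n^{1/(2d)}/N\rfloor .
\]
We have $|Nk-n|\le N$ and $N\ge8$. So for large $n$,
\begin{equation}\label{scales}
m\ge2,\qquad m^{2d}\le k\le2n/N,\qquad(m^2+m+K+1)N\le\ell .
\end{equation}
Let $H$ be given by Proposition \ref{highway}. We exclude the exceptional event of that proposition, and the events of Lemma \ref{attach} for $x$ and for $y$. Their total probability is at most
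\[
(4k+1)^d2^{-m}+2(1-q)^m\le C_T\exp(-c_Tn^{1/(2d)}).
\]

Suppose that $x$ and $y$ satisfy the hypothesis. Then the cluster of $x$ in $\FI^{u,T}\cap B_x(\ell)$ contains a path from $x$ to distance $\ell$. The boxes visited by this path give a path of sites from $v$ to distance at least $\ell/N-1>m^2+m$. By Proposition \ref{highway}(3), the cluster meets at least $m$ boxes indexed by $H$. Since the event of Lemma \ref{attach} was excluded, it meets a filled box $Q_z$ with $z\in H$. The path $\eta_z$ visits all of $Q_z$, so $x$ is connected to $a(Nz)$ inside $B_x(\ell+N)$. A self-avoiding connection has at most $(2\ell+2N+1)^d\le3^dn$ edges. In the same way, for some $z'\in H$, the vertex $y$ is joined to $a(Nz')$ inside $B_y(\ell+N)$ by at most $3^dn$ edges.

The sites $z$ and $z'$ are joined in $H$ by a path of at most $C_3k$ good sites. By Lemma \ref{good}(1), this gives a path in $\W$ from $a(Nz)$ to $a(Nz')$ with at most $MN\cdot C_3k\le2MC_3n$ edges. It stays within distance $(K+m^2+m+1)N\le\ell$ of $[x,y]$. The three pieces together have at most $C_1n$ edges and stay within distance $\ell+N\le2n^{1/d}$ of $[x,y]$.
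\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A vertex of $\Gamma$ is connected to vertices arbitrarily far from it. Apply Proposition \ref{main} with $x=0$.
\end{proof}

\section{Local uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm2}]
By increasing $C_T$, we may assume that $(2R)^{1/d}\le R/20$. Exclude the exceptional events of Proposition \ref{main} for all pairs $x,y\in B(R)$ with $|x-y|\ge R/20$. There are at most $(2R+1)^{2d}$ pairs, so the total probability is at most $C_T\exp(-c_TR^{1/(2d)})$.

Let $\CC$ and $\CC'$ be clusters of $\FI^{u,T}\cap B(R)$ of diameter at least $R/10$, and pick $y\in\CC'$. By the triangle inequality, some $x\in\CC$ satisfies $n=|x-y|\ge R/20$. Also $n\le2R$. Each of $x$ and $y$ is connected to a vertex at distance at least $R/20\ge n^{1/d}$ from it. Hence $x$ and $y$ are joined by a path that stays within distance $2n^{1/d}\le R$ of $[x,y]\subset B(R)$. This path connects $\CC$ and $\CC'$ inside $B(2R)$.
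\end{proof}

\end{document}
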